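\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}

\title[Reconstruction for Fano Bundles]{A Short Proof of the Reconstruction Theorem for Quantum Cohomology of Fano Bundles on $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (Primary); 53D45, 14J45 (Secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Strangeway's theorem that the small quantum cohomology of a Fano projective bundle over $\PP^n$ is determined by Gromov--Witten invariants of anticanonical degree at most $n+1$. The proof is one induction on the curve class, based on one commutator identity. We also settle a borderline case passed over by the original argument, and redo by hand the reconstruction for Strangeway's Fano \mbox{9-fold}.
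\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Fano bundle of rank $r\geq2$ on $\PP^n$, that is, a vector bundle for which $X=\PP(E)$ has ample anticanonical class. The cohomology ring of $X$ is generated by the hyperplane class $p$ of the base and the relative hyperplane class $\xi$.

Strangeway \cite{Str} considers bundles for which the primitive extremal curve classes $A_1,A_2$ generate $H_2(X;\Z)$ (\textbf{Assumption~1}) and which, once normalised, satisfy $r+1+c_1(E)>0$ (\textbf{Assumption~2}). His main theorem reconstructs the small quantum cohomology of $X$ from invariants of degree $-K_X\cdot A\leq n+1$. More precisely, it requires only the two-point invariants of the fibre class $A_2$, which are explicit, and those of the classes $kA_1$ in this range of degrees. His proof uses a dimension count for curves in the fibres, and then alternates between two lemmas in an algorithm which fills in the matrices of $p\,\star$ and $\xi\,\star$ column by column.

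We prove this result (\textbf{Theorem~\ref{thm:main}}) by treating one curve class at a time. The two-point invariants of class $A$ form an operator $T_A$ on cohomology. If $D$ is a divisor class with $D\cdot A=0$, then $T_A$ commutes with $D$ up to terms coming from smaller curve classes. Unless $A$ lies in a fibre, the cohomology is generated over $\C[D]$ by $1,p,\dots,p^n$, and the grading forces $T_A$ to kill these generators once $-K_X\cdot A>n+1$. This gives the degree bound, and uses neither assumption. The same identity shows that the higher multiples of $A_2$ contribute nothing.

The assumptions serve only to list the classes of degree at most $n+1$. When $r+c_1(E)=0$ this list includes $A_1+A_2$, which is omitted in the arXiv version of \cite{Str} (the version to which we refer throughout). That class does contribute, but the one invariant needed is always $1$ (Lemma~\ref{lem:border}), so the theorem holds as stated there. In the last section we run the recursion for $\PP(\wedge^2\Omega_{\PP^4})$.

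Using associativity to move a divisor from one insertion to another goes back to Kontsevich and Manin \cite[Theorem~3.1]{KM}; see \cite{Gath} for its use on blow-ups. The fact that $p\,\star$ and $\xi\,\star$ commute also drives Strangeway's algorithm, and B\"ohning, von Bothmer and Su'a \cite{BBS} solve the resulting quadratic equations for individual Fano manifolds of Picard rank two. Our simplification is to choose the divisor according to the curve class. Invariants of fibre classes were computed by Qin and Ruan \cite{QR}, whose work also contains the idea of restricting to a line that we use in Lemma~\ref{lem:border}. Finally, Fan \cite{Fan} and, in genus zero, Iritani and Koto \cite{IK} prove the much stronger result that the invariants of any projective bundle are determined by those of the base and the Chern classes. Their proofs rest on virtual localisation and on quantum Riemann--Roch respectively, and we use neither.

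\section{Notation and Assumptions}

We work over $\C$. Cohomology is graded by complex codimension, and $\PP(E)$ parametrises lines in the fibres of $E$.

\subsection{Fano Bundles and Extremal Rays}

Let $P\colon X\to\PP^n$ be the projection, put $p=P^*c_1(\OO_{\PP^n}(1))$ and $\xi=c_1(\OO_{\PP(E)}(1))$, and write $c_1(E)=c_1p$. The ring $H=H^\bullet(X;\C)$, which we regard as known, has basis $p^i\xi^j$ with $0\leq i\leq n$ and $0\leq j<r$. We have $p^{n+1}=0$, the point class is $\pt=p^n\xi^{r-1}$, and
\[
-K_X=(n+1+c_1)p+r\xi .
\]
Let $A_1,A_2$ be the basis of $H_2(X;\Z)$ dual to $p,\xi$. Put $\deg A=-K_X\cdot A$, so that
\[
d_1:=\deg A_1=n+1+c_1,\qquad d_2:=\deg A_2=r .
\]
The class $A_2$ is that of a line in a fibre, and spans one of the two extremal rays of the Mori cone. Twisting $E$ changes $A_1$ by an arbitrary integer multiple of $A_2$. The hypotheses of \cite{Str} can therefore be put as follows. They are in force only where we say so.

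\begin{ass}
The primitive generators of the extremal rays form a basis of $H_2(X;\Z)$, and $E$ is twisted so that these generators are $A_1,A_2$.
\end{ass}

\begin{ass}
With this twist, $r+1+c_1>0$.
\end{ass}

\subsection{Gromov--Witten Invariants and Quantum Cohomology}

The letters $A,B,C$ denote non-zero integral classes in the Mori cone. Since $X$ is Fano, these have positive degree and there are finitely many in each degree. Let $X_{0,2,A}$ be the space of two-pointed genus-zero stable maps of class $A$, and define $T_A\colon H\to H$ by
\[
\int_X T_A(\alpha)\,\beta=\langle\alpha,\beta\rangle^X_{0,2,A}
=\int_{[X_{0,2,A}]^{\vir}}\ev_1^*\alpha\;\ev_2^*\beta .
\]
The virtual dimension is $\dim X-1+\deg A$, so
\begin{equation}\label{eq:degree}
\deg T_A(\alpha)=\deg\alpha+1-\deg A .
\end{equation}

Let $\Lambda$ be the $\C$-algebra spanned by $1$ and the symbols $q^A$, with $q^Aq^B=q^{A+B}$. The small quantum product $\star$ on $H\otimes\Lambda$ is graded, commutative and associative, with unit $1$ \cite{KM,Beh}. By the divisor axiom, quantum multiplication by $p$ and by $\xi$ is given by the operators
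\begin{equation}\label{eq:M}
M_p=p+\sum_A(p\cdot A)\,q^A\,T_A,\qquad
M_\xi=\xi+\sum_A(\xi\cdot A)\,q^A\,T_A ,
\end{equation}
where a cohomology class acts by cup product.

In Lemma~\ref{lem:border} only, we use two more general properties of the virtual class. One is deformation invariance \cite{LT}. The other is the following theorem of Kim, Kresch and Pantev \cite{KKP}. Let $V$ be a globally generated vector bundle on $X$, and let $V_A$ be the bundle on $X_{0,2,A}$ whose fibre at $f\colon\Sigma\to X$ is $H^0(\Sigma,f^*V)$. If $\iota\colon Y\hookrightarrow X$ is the zero locus of a transverse section of $V$, then
\begin{equation}\label{eq:KKP}
\sum_{\iota_*A'=A}\iota_*[Y_{0,2,A'}]^{\vir}=e(V_A)\cap[X_{0,2,A}]^{\vir},
\end{equation}
where $e$ denotes the top Chern class.

\section{Reconstruction Theorem for Fano Bundles}

To a curve class $A$ we attach a divisor class and an operator:
\[
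D_A=(p\cdot A)\,\xi-(\xi\cdot A)\,p,\qquad
R_A=\sum_{B+C=A}(\xi\cdot B)(p\cdot C)\,[T_B,T_C].
\]
Observe that $R_A$ involves only classes of degree less than $\deg A$.

\begin{lem}\label{lem:comm}
For every $\alpha\in H$,
\[
T_A(D_A\,\alpha)=D_A\,T_A(\alpha)+R_A(\alpha).
\]
\end{lem}

\begin{proof}
By \eqref{eq:M}, the coefficient of $q^A$ in the identity $[M_\xi,M_p]=0$ is
\[
(p\cdot A)[\xi,T_A]+(\xi\cdot A)[T_A,p]+R_A=0 .
\]
This says that $[T_A,D_A]=R_A$.
\end{proof}

We first apply this to classes in the fibres; compare \cite[Lemmas~3.6 and~3.7]{QR} and \cite[Lemma~1]{Str}.

\begin{lem}\label{lem:fibre}
We have $T_{A_2}=P^*P_*$, and $T_{kA_2}=0$ for $k\geq2$.
\end{lem}

\begin{proof}
A line in a fibre has normal bundle $\OO(1)^{r-2}\oplus\OO^{n}$, so $X_{0,2,A_2}$ is unobstructed. Two distinct points of a fibre lie on exactly one line, so $(\ev_1,\ev_2)$ maps this space birationally onto $X\times_{\PP^n}X$. Hence $T_{A_2}=P^*P_*$.

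For $A=kA_2$ we have $D_A=-kp$. Also $R_A=0$, since $p$ is nef and so $B+C=A$ forces $p\cdot C=0$. By Lemma~\ref{lem:comm}, $T_A(p^i\xi^j)=p^i\,T_A(\xi^j)$. For $j<r$ and $k\geq2$ this vanishes by \eqref{eq:degree}.
\end{proof}

The next lemma is needed only for part (b) of the theorem, and only in the extreme case allowed by Assumption~2. That case cannot occur if $r>n$, because $d_1>0$.

\begin{lem}\label{lem:border}
If $r+c_1=0$ and $A=A_1+A_2$, then $\langle p^n,\pt\rangle^X_{0,2,A}=1$.
\end{lem}

\begin{proof}
We restrict to a line and deform to a product. Fix a line $\ell\subset\PP^n$ and put $Y=\PP(E|_\ell)$. The equations of $\ell$ give a transverse section of $V=P^*\OO(1)^{n-1}$ with zero locus $Y$, and $H_2(Y;\Z)=H_2(X;\Z)$.

Since $p\cdot A=1$, composition with $P$ maps $X_{0,2,A}$ to the smooth connected variety $N$ of lines $\ell'\subset\PP^n$ with two marked points. The bundle $V_A$ is the pullback of the bundle $W$ on $N$ with fibres $H^0(\ell',\OO(1))^{n-1}$, and $e(W)$ is the class of the locus $\{\ell'=\ell\}\cong\ell\times\ell$. Hence
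\[
\ev_1^*p^n\;\ev_2^*p^n=e(W)\;\ev_1^*p\;\ev_2^*p
\]
on $N$, both sides being the class of a point. Pull this back to $X_{0,2,A}$, multiply by $\ev_2^*\xi^{r-1}$ and apply \eqref{eq:KKP} to get
\[
\langle p^n,\pt\rangle^X_{0,2,A}=\langle p,\pt\rangle^Y_{0,2,A}.
\]

Vector bundles on $\PP^1$ of the same rank and degree are deformation equivalent, so on the right we may replace $E|_\ell$ by $\OO(-1)^r$. Then $Y=\PP^1\times\PP^{r-1}$, with $\xi-p$ the hyperplane class of the second factor. The curves of class $A$ are the unobstructed lines $\PP^1\times\{y\}$. Exactly one passes through a given point, and it meets a fibre of $P$ once.
\end{proof}

\begin{theorem}\label{thm:main}
Let $E$ be a Fano bundle of rank $r\geq2$ on $\PP^n$, and let $X=\PP(E)$.
\begin{enumerate}
\item[(a)] The small quantum product of $X$ can be reconstructed from the invariants $\langle p^i,\beta\rangle^X_{0,2,A}$ with $0\leq i\leq n$, $\beta\in H$, $p\cdot A>0$ and $-K_X\cdot A\leq n+1$.
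\item[(b)] Under Assumptions 1 and 2, it is enough to know these invariants for the classes $A=kA_1$ with $kd_1\leq n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We compute $T_A$ by induction on $\deg A$, so that $R_A$ is known. If $p\cdot A=0$, apply Lemma~\ref{lem:fibre}. Otherwise $p$ and $D=D_A$ generate the ring $H$, so the classes $D^jp^i$ with $j\geq0$ and $0\leq i\leq n$ span it. Iterating Lemma~\ref{lem:comm} gives
\[
T_A(D^jp^i)=D^j\,T_A(p^i)+\sum_{s=0}^{j-1}D^{j-1-s}\,R_A(D^sp^i).
\]
If $\deg A\leq n+1$, the classes $T_A(p^i)$ are given. If $\deg A>n+1$, they vanish by \eqref{eq:degree}. This completes the induction, and \eqref{eq:M} now gives $M_p$ and $M_\xi$.

These two operators determine the product. Indeed, $M_p^iM_\xi^j(1)$ differs from $p^i\xi^j$ by a $\Lambda$-linear combination of classes of lower degree. These elements, for $0\leq i\leq n$ and $0\leq j<r$, therefore form a $\Lambda$-basis of $H\otimes\Lambda$, and quantum multiplication by $M_p^iM_\xi^j(1)$ is $M_p^iM_\xi^j$.

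(b) By Assumption~1, the classes in (a) have the form $A=aA_1+bA_2$ with $a\geq1$ and $b\geq0$. If $b\geq1$, Assumption~2 gives
\[
n+1\geq\deg A\geq d_1+d_2=n+1+r+c_1\geq n+1,
\]
so $A=A_1+A_2$ and $r+c_1=0$. In that case $T_A(p^i)=0$ for $i<n$ by \eqref{eq:degree}, and $T_A(p^n)=1$ by Lemma~\ref{lem:border}. So input is required only when $b=0$.
\end{proof}

\begin{rem}
The case $r+c_1=0$ does occur. For $n\geq2$, the bundle $\OO\oplus\OO(-2)$ on $\PP^n$ is Fano and satisfies both assumptions, with $A_1$ the class of a line in the section $\PP(\OO)$. By Lemma~\ref{lem:border}, the product $p\star p^n$ contains the term $q^{A_1+A_2}$. Such terms therefore cannot be excluded on grounds of degree, as is asserted after the proof of \cite[Lemma~3]{Str}.
\end{rem}

\section{The Quantum Cohomology of a Fano 9-fold}

To illustrate the recursion, take the bundle $E=\Omega^2_{\PP^4}(2)$ studied in \cite{Str}. Here $d_1=2$, $d_2=6$ and
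\[
H=\C[p,\xi]/(p^5,\ \xi^6-3p\xi^5+5p^2\xi^4-5p^3\xi^3).
\]
Write $T_{ab}$ for $T_{aA_1+bA_2}$. We take the input for Theorem~\ref{thm:main} from \cite[Appendix~A]{Str}. Its non-zero part is
\begin{gather*}
T_{10}(p^2)=2\xi-p,\qquad T_{10}(p^3)=2\xi^2-p\xi,\\
T_{10}(p^4)=\xi^3-p\xi^2+p^2\xi-p^3 .
\end{gather*}
By Lemma~\ref{lem:comm} each $T_{k0}$ commutes with $\xi$, so $T_{10}$ is known and $T_{k0}=0$ for $k\geq2$. By Lemma~\ref{lem:fibre}, $T_{01}$ commutes with $p$, kills $1,\xi,\dots,\xi^4$, and sends $\xi^5,\xi^6,\xi^7$ to $1,3p,4p^2$. Since \eqref{eq:degree} gives $T_A=0$ for $\deg A>10$, only $T_{11}$ and $T_{21}$ remain.

The operator $T_{11}$ vanishes in degrees below $7$ and satisfies
\[
T_{11}\big((\xi-p)\alpha\big)=(\xi-p)\,T_{11}(\alpha)+[T_{01},T_{10}](\alpha).
\]
For $\alpha=p^4\xi^2$, $p^3\xi^3$, $p^2\xi^4$, $p^4\xi^3$, $p^3\xi^4$, $p^4\xi^4$ the last term is $1$, $2$, $2$, $2p$, $5p$, $2p^2$ respectively. We read off in turn
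\begin{align*}
T_{11}(p^4\xi^3)&=1, & T_{11}(p^3\xi^4)&=3, & T_{11}(p^2\xi^5)&=5,\\
T_{11}(p^4\xi^4)&=p+\xi, & T_{11}(p^3\xi^5)&=3p+4\xi, & T_{11}(\pt)&=p^2+\xi^2 .
\end{align*}

For $A=2A_1+A_2$ we have $D_A=2\xi-p$ and $R_A=[T_{11},T_{10}]$, and $T_{21}$ vanishes in degrees below $9$. Taking $\alpha=p^4\xi^4$ in Lemma~\ref{lem:comm} gives
\[
2\,T_{21}(\pt)=T_{11}(10p^4\xi^3-6p^3\xi^4+2p^2\xi^5)-T_{10}(p+\xi)=2,
\]
so $T_{21}(\pt)=1$. By \eqref{eq:M} this determines the $30\times30$ matrices $M_p$ and $M_\xi$. The values found for $T_{11}$ and $T_{21}$ agree with the corresponding entries in \cite[Appendix~A]{Str}.

\end{document}
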